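\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{From local to global billiard level dynamics: Closed equations for the shift of a single level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of individual levels of a chaotic billiard with time-reversal symmetry is studied as a function of the position of a scatterer of arbitrary size and strength. Within the circular orthogonal ensemble the distribution of the level shift, and with it the velocity autocorrelation function, is shown to follow from the unique solution of one linear system of differential equations. The system covers the {\it local} regime, the {\it global} regime of Simons and Altshuler, and the whole transition between them. For a large disk it yields the leading deviation from global universality. For a point scatterer it yields the mean absolute shift in closed form at any coupling and, by a weak coupling expansion, the first correction to the known Bessel function correlator.
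\end{abstract}

\maketitle

In 1962 Dyson pointed out that the eigenvalues of a randomly changing matrix move like the particles of a gas with logarithmic repulsion \cite{Dys62}. Three decades later Simons and Altshuler argued that the levels $\epsilon_n$ of a chaotic system, measured in units of the mean spacing, respond to an external parameter $r$ in a universal way \cite{Sim93}. The velocities are Gaussian, and their autocorrelation function $c(r)=\langle\epsilon_n'(r_0+r)\,\epsilon_n'(r_0)\rangle$ \cite{Yan92} takes a universal shape in the variable $x=r\sqrt{c(0)}$. In 1999 Barth, Kuhl, and St\"ockmann found in microwave billiards that both statements fail if $r$ is the position of a small disk \cite{Bar99}. From first-order perturbation theory and Berry's random waves \cite{Ber77} they derived a velocity distribution of the form $K_0(|v|/v_0)$, and
\begin{equation}\label{bks}
c(r)/c(0)=-\left[J_0^2(\bar x)\right]'',\qquad \bar x=kr,
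\end{equation}
where $k$ is the wavenumber. With increasing $\delta=kD$, where $D$ is the disk diameter, the measured curves moved from this local behavior towards the global one.

Part of the transition has since been understood. Following work of Aleiner and Matveev on rank one perturbations \cite{Ale98}, Smolyarenko, Marchetti, and Simons showed that the parametric statistics is fixed by the eigenphases of the scattering matrix of the perturbation \cite{Smo02,Mar03}. They calculated the density correlator and the velocity distribution, including its crossover to a Gaussian. These quantities do not keep track of which level is which, and therefore do not give $c(r)$. For individual levels Smolyarenko and Simons obtained Fredholm determinants, but only for broken time-reversal symmetry \cite{Smo03}. In the orthogonal case the global curve has been taken from simulations \cite{Bru96}, and for a disk we know of no published formula beyond Eq.~(\ref{bks}). Yet a hard disk is not a weak perturbation. At $\delta=0.5$ its $s$-wave phase shift has $\sin^2\eta\approx0.5$.

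We therefore look for a description of individual levels which is exact in the size and the strength of the scatterer. One physical assumption is made. As in the scattering approach to quantization \cite{Dor92}, the levels are the eigenphases $\phi_n=2\pi\epsilon_n/N$ of $US(r)$. Here $S(r)$ is the symmetric unitary scattering matrix of the movable scatterer, and $U$, which describes the rest of the billiard, is drawn from the circular orthogonal ensemble (COE) of dimension $N\to\infty$.

Write $S(0)=WW^T$ with unitary $W$, and diagonalize $W^{-1}S(r)(W^T)^{-1}$ by an orthogonal matrix. The invariance of the COE then shows that the spectra at $0$ and $r$ are jointly distributed like those of
\begin{equation}
U\quad\mbox{and}\quad U_\Theta=e^{i\Theta/2}Ue^{i\Theta/2},
\end{equation}
where the diagonal matrix $\Theta$ holds the eigenphases $\theta_j$ of $S(0)^{-1}S(r)$. For a disk they come in pairs $\pm\theta_j$, since an inversion exchanges the two positions and $\det S(r)$ is constant. We follow a randomly chosen level while $\Theta$ is switched on, and denote by $y$ its shift multiplied by $2\pi$. With $m_q=\langle|y|^q\rangle$, stationarity in $r$ gives
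\begin{equation}\label{cm}
c(r)=\frac{1}{8\pi^2}\frac{d^2m_2}{dr^2}.
\end{equation}

To treat both regimes at once, we take arbitrary real phases $\theta_1,\dots,\theta_M$ and append many small phases $\vartheta_l$, with $\max|\vartheta_l|\to0$, $\sum\vartheta_l\to w$, and $\sum\vartheta_l^2\to4\tau$. We shall see that $\langle|y|\rangle$ tends to a limit $A(\theta;w,\tau)$. The variable $\tau=\pi^2x^2/2$ is the strength of a global perturbation. The variable $w$ is a rigid shift, so that $A=\langle|y+w|\rangle$ with $y$ taken at $w=0$. Hence $\frac12\partial_w^2A$ is the distribution of $-y$, and for $\sum\theta_j=0$
\begin{equation}\label{mom}
m_2=\int(A-|w|)\,dw,\qquad m_4=6\int w^2(A-|w|)\,dw .
\end{equation}

Our main result is that $A$ obeys, for every $j$ and with $\kappa_j=\cot(\theta_j/2)$, $\partial_j=\partial/\partial\theta_j$,
\begin{equation}\label{main}
L_jA=0,\qquad
L_j=8\sin^2\frac{\theta_j}{2}\,\partial_j^2
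+2\sum_{l\ne j}\frac{\partial_j-\partial_l}{\kappa_l-\kappa_j}
+(w+2\tau\kappa_j)(\partial_j-\partial_w)-2\tau\partial_\tau .
\end{equation}
Phases which are multiples of $2\pi$ are spectators and are omitted from Eq.~(\ref{main}). In the other variables $A$ is smooth, separately in each of the regions $w=\tau=0$, $w\ne0=\tau$, and $\tau>0$. It has three further properties:

(i) $A$ is continuous and symmetric in the $\theta_j$. It is unchanged if a vanishing phase is deleted, if $2\pi$ is transferred from one phase to another, or if the signs of $w$ and of all phases are reversed.

(ii) $A=|w+\sum\theta_j|$ if $\tau=0$ and no two of the numbers $w,\theta_j$ have opposite signs.

(iii) $A-|w+\sum\theta_j|\to0$ for $|w|\to\infty$, locally uniformly in the other variables.

{\it For $|\theta_j|\le2\pi$ there is no other solution of Eq.~(\ref{main}) with these properties.} Thus Eqs.~(\ref{cm})--(\ref{main}) determine the shift distribution and $c(r)$ for every $\delta$ and every coupling. The Simons--Altshuler function is the boundary value at $\theta_1=0$ of the solution with $M=1$, which depends on three variables only.

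Equation (\ref{main}) has several relatives. At $w=\tau=0$ it is a case of Muirhead's hypergeometric system \cite{Mui70}. For $M=1$ and $\tau=0$ it is the backward equation of the diffusion by which Killip and Stoiciu, and Valk\'o and Vir\'ag, count the levels of a single spectrum \cite{Kil09,Val09}. At the spectral edge, Bloemendal and Vir\'ag characterized the largest eigenvalue under finite rank perturbations by an equation of similar type \cite{Blo13}. To our knowledge the equations for level shifts in the bulk, and in particular the terms with $\tau$, are new.

Two explicit consequences will be derived. The first concerns the approach to the global regime. For phases in pairs $\pm\theta_j$ put
\begin{equation}
\tau_1=\sum_j\sin^2\frac{\theta_j}{2},\qquad
\tau_2=\sum_j\sin^4\frac{\theta_j}{2},\qquad
\varepsilon=\max_j\sin^2\frac{\theta_j}{2},
\end{equation}
the sums running over both members of each pair. Let $\bar m_q(\tau)$ be the moments in the Simons--Altshuler regime. For $\varepsilon\to0$ at fixed $\tau_1>0$,
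\begin{equation}\label{corr}
m_2=\bar m_2+\frac{\tau_2}{2\tau}\left[(\tau-1)\frac{d\bar m_2}{d\tau}
+\frac{1}{24\tau}\frac{d\bar m_4}{d\tau}-8\right]+O(\varepsilon^2|\ln\varepsilon|),
\end{equation}
with the right-hand side taken at $\tau=\tau_1$. The leading violation of universality is thus fixed by the universal shift distribution itself. A disk with phase shifts $\eta_m$ has
\begin{equation}\label{tau1}
\tau_1=\sum_{m,m'}\sin^2(\eta_m-\eta_{m'})\,J_{m-m'}^2(kr).
\end{equation}
For a hard disk with $\delta\to\infty$ one has $\varepsilon=O(1/\delta)$, and the prefactor $\tau_2/2\tau$ in Eq.~(\ref{corr}) becomes $9\tau/(10\delta)$.

The second consequence concerns the local regime. A point scatterer with phase shift $\eta$ has a single pair $\pm\theta$, and by Eq.~(\ref{tau1})
\begin{equation}
s\equiv\sin^2\frac\theta2=\sin^2\eta\,\left[1-J_0^2(\bar x)\right].
\end{equation}
For $g(s,u)=\langle\max(y-u,0)\rangle$ with $u\ge0$, the system implies one equation in two variables,
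\begin{equation}\label{point}
\left\{(2{\cal D}-1)\left[{\cal D}(2{\cal D}-3)-u\partial_u\right]-4s{\cal D}^3\right\}g
=\frac{u^2}{16}\,{\cal I}g,\qquad
{\cal I}g=\partial_sg-\int_0^s\partial_{s'}g\,\frac{ds'}{s'},
\end{equation}
where ${\cal D}=s\partial_s$. It gives, for any strength and any displacement,
\begin{equation}\label{closed}
\langle|\epsilon_n(r)-\epsilon_n(0)|\rangle
=\frac1\pi\int_0^{\sqrt s}{}_2F_1\!\left(\tfrac12,\tfrac12;2;1-t^2\right)dt .
\end{equation}
This starts as $4\sqrt s/\pi^2$, in agreement with the $K_0$ law, and ends at $1-2/\pi$ for $s=1$. Solving Eq.~(\ref{point}) for small $s$ we find $m_2=16[s+\frac13s^2(\ln s-1)+\dots]$, whence
\begin{equation}\label{cnew}
\frac{c(r)}{c(0)}=-\left[J_0^2\right]''
+\frac{\sin^2\eta}{3}\left[(1-J_0^2)^2\left\{\ln\left[(1-J_0^2)\sin^2\eta\right]-1\right\}\right]''+\dots
\end{equation}
The correction reduces the amplitude of the oscillations at large $\bar x$ and leaves their wavelength unchanged. Equation (\ref{cnew}) rests on an ansatz for the form of the expansion, which we state below but do not prove. None of the other results depends on it.

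The derivation begins at finite $N$. Let $\xi$ be the net number of eigenphases passing through zero while $\Theta$ is switched on, and let $\Sigma(U)$ be the sum of the eigenphases of $U$, taken in $[0,2\pi)$. From the determinant of $U_\Theta$,
\begin{equation}\label{xi}
2\pi\xi=\sum_j\theta_j+\Sigma(U)-\Sigma(U_\Theta).
\end{equation}
The levels keep their order, so all net passages through a given point have the same direction. The length $\sum_n|\Delta\phi_n|$ is therefore the integral of $|\xi|$ over the position of this point, and rotational invariance gives
\begin{equation}\label{Axi}
A\equiv\langle|y|\rangle=2\pi\langle|\xi|\rangle .
\end{equation}
Since $U_\Theta$ has the spectrum of $Ue^{i\Theta}$, adding $2\pi$ to a phase raises $\xi$ by one. Complex conjugation reverses all signs. These are the transfer and sign rules in (i).

Along a straight path from $\Theta'$ to $\Theta$ the matrix remains COE distributed. The velocity of $y$ is $Ne^T(\Theta-\Theta')e$, where the real eigenvector $e$ is uniform on the sphere. This is the average of $\sum_j(\theta_j-\theta_j')\omega_j^2$, with independent standard Gaussians $\omega_j$, at fixed direction of $\omega$. Applying Jensen's inequality to the path and to the length of $\omega$, we get for every convex $f$
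\begin{equation}\label{convex}
\left\langle f\big(y(\Theta)-y(\Theta')\big)\right\rangle\le
\Big\langle f\Big(\sum_j(\theta_j-\theta_j')\omega_j^2\Big)\Big\rangle .
\end{equation}
Thus $\langle y\rangle=\sum\theta_j$, and $y-\langle y\rangle$ has exponential tails, uniformly in $N$ for bounded $\sum\theta_j^2$. This gives (iii), and (ii) follows because there all velocities have the same sign. Equation (\ref{convex}) also shows that the infinite list of phases of a disk may be truncated, with an error in $y$ whose mean square is at most twice the sum of the squares of the omitted phases.

The Cayley transform $K=i(1+U)(1-U)^{-1}$ is real symmetric, with density proportional to $\det(1+K^2)^{-(N+1)/2}$, and its principal submatrices have densities of the same form \cite{Hua63,Bro95}. Let $0<\theta_j<2\pi$ and $\Lambda={\rm diag}(\kappa_j)$. An eigenphase of $U_\Theta$ vanishes exactly when $K-\Lambda$ is singular. While $\Theta$ is switched on, all eigenphases advance and all $\kappa_j$ decrease from $+\infty$. Hence $\xi=n_+(K-\Lambda)$, the number of positive eigenvalues. Letting $\kappa_N\to\infty$ removes the last row and column. So the distribution of $\xi$ does not change if a vanishing phase is deleted.

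For arbitrary phases, $A$ is therefore the value at $Y=1$ of an integral over real symmetric matrices,
\begin{equation}
\Phi(Z)=\int h\big(n_+(X)\big)\,{\cal P}\,dX,\qquad
{\cal P}=\frac{(\det Y)^\varrho}{|\det(X+Z)|^{2\varrho}},\qquad Z=\Lambda+iY,
\end{equation}
where $\varrho=(N+1)/2$, and $h(n)$ is proportional to $|n-m|$ with an integer $m$. The Poisson kernel ${\cal P}$ is annihilated by Hua's operators \cite{Hua63}, which is quickly checked. Put $\nabla_{jl}=\frac12(1+\delta_{jl})\partial/\partial Z_{jl}$ and $R=(X+Z)^{-1}$. At $Y=1$ one has
\begin{equation}
\nabla\ln{\cal P}=-\varrho\,(R+i/2),\qquad \bar R-R=2i\bar RR,\qquad
\sum_l\bar\nabla_{jl}\nabla_{lj}\ln{\cal P}=-\varrho^2/4 .
\end{equation}
The first two relations give $\sum_l|\nabla_{lj}\ln{\cal P}|^2=\varrho^2/4$, so that $\sum_l\bar\nabla_{jl}\nabla_{lj}{\cal P}=0$. Since $R$ is bounded we may differentiate under the integral, and obtain
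\begin{equation}\label{hua}
\sum_l\left[(\nabla^\Lambda_{jl})^2+(\nabla^Y_{jl})^2\right]\Phi=0 ,
\end{equation}
where $\nabla^\Lambda$ and $\nabla^Y$ are defined like $\nabla$, with $\Lambda$ or $Y$ in place of $Z$.

Now $n_+(X)$ and ${\cal P}\,dX$ are invariant under $X\to BXB^T$, $Z\to BZB^T$ for any real invertible $B$. Thus $\Phi$ depends only on the roots of $\det(\Lambda-\kappa Y)=0$. A diagonal element $1+t$ of $Y$ changes $\kappa_j$ into $\kappa_j/(1+t)$. An off-diagonal element $t$ of $\Lambda$ or of $Y$ shifts $\kappa_j$ in second order by $t^2/(\kappa_j-\kappa_l)$ or $t^2\kappa_j^2/(\kappa_j-\kappa_l)$, respectively. With $p_j=1+\kappa_j^2$, Eq.~(\ref{hua}) becomes
\begin{equation}\label{kappa}
\Big[2\,\partial_{\kappa_j}p_j\partial_{\kappa_j}
+\sum_{l\ne j}\frac{p_j\partial_{\kappa_j}-p_l\partial_{\kappa_l}}{\kappa_j-\kappa_l}\Big]A=0 .
\end{equation}
Because of $p_j\partial_{\kappa_j}=-2\partial_j$, this is Eq.~(\ref{main}) at $w=\tau=0$.

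The limit of many small phases needs one result from representation theory. For $0<\zeta<1$ let $F(U)=e^{i\zeta\Sigma(U)}$. The average $\langle F(U)^*F(QUQ^T)\rangle$ is a continuous, normalized, positive definite function of the unitary matrix $Q$, invariant under orthogonal factors on both sides. (Functions of this type were studied by Olshanski \cite{Ols03}.) By Eq.~(\ref{xi}) it equals $e^{i\zeta\sum\theta_j}\langle e^{-2\pi i\zeta\xi}\rangle$ at $Q=e^{i\Theta/2}$. It is therefore independent of $N$ and defines a function on $U(\infty)$. Every such function is a mixture, with positive weights, of products $\prod_j\Psi(e^{i\theta_j})$, where
\begin{equation}
\Psi(z)=\prod_\pm e^{\gamma^\pm(z^{\pm1}-1)}
\prod_i\frac{1+\beta_i^\pm(z^{\pm1}-1)}{\left[1-2\alpha_i^\pm(z^{\pm1}-1)\right]^{1/2}}
\end{equation}
has nonnegative summable parameters with $\beta_i^\pm\le1$. This is Theorem 1.3 of Ref.~\cite{Oko98} at Jack parameter $1/2$, together with the decomposition into extreme points \cite{Ols90,Ols03}.

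We put $\chi(\theta)=e^{-i\zeta\theta}\Psi(e^{i\theta})$ and insert $|\xi|=\int_0^1d\zeta\,(1-\cos2\pi\zeta\xi)/(2\sin^2\pi\zeta)$ into Eq.~(\ref{Axi}). A similar phase integral counts the levels in Ref.~\cite{Smo03}. The result is $A=\int d\nu\,[1-{\rm Re}\prod_j\chi(\theta_j)]$, with one positive measure $\nu$ for all lists of phases. Each $\chi$ is the characteristic function of a constant plus independent Poisson, Bernoulli, and negative binomial variables, taken with either sign. Denote its mean by $\mu$ and its variance by $\lambda$. Then
\begin{equation}\label{levy}
A(\theta;w,\tau)=\int d\nu\,\Big[1-{\rm Re}\;e^{i\mu w-2\lambda\tau}\prod_{j=1}^M\chi(\theta_j)\Big].
\end{equation}
Indeed, the integrand converges to the one shown, and before the limit it is bounded by a constant times $\min(1,\lambda+\mu^2)$. This bound is integrable, since Fatou's lemma and Eq.~(\ref{convex}) give $\int d\nu\,[1-e^{-2\lambda\tau}\cos\mu w]\le(w^2+8\tau)^{1/2}$ for all $w$ and $\tau$. So the limit exists, is attained locally uniformly, and is continuous. The same limit results if $w/N$ is added to every phase, which adds $w$ to $y$. Finally, the mean squared velocity along the path $t\vartheta_l$ at $w=0$ tends to $8\tau$, which identifies $\tau=\pi^2x^2/2$.

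For $\tau>0$ we may choose the small phases as two large groups of equal values, which are then functions of $w$ and $\tau$. For $\tau=0$ one group suffices. In the finite equation one has, for a small phase $\vartheta_l$,
\begin{equation}
\partial_l=\partial_w+\tfrac12\vartheta_l\,\partial_\tau,\qquad
\frac{2}{\kappa_l-\kappa_j}=\vartheta_l+\tfrac12\kappa_j\vartheta_l^2+O(\vartheta_l^3),
\end{equation}
where the term with $\partial_\tau$ is absent for a single group. Summation over $l$ produces the last two terms of $L_j$. The coefficients converge together with their derivatives, so Eq.~(\ref{main}) holds in the sense of distributions.

To obtain smoothness, write $\sum_jL_j$ for the matrix $\Lambda$ instead of its eigenvalues, as in Eq.~(\ref{hua}). It then has polynomial coefficients, and its second-order part is a sum of squares which is elliptic in $\Lambda$. For $\tau=0$ and $w\ne0$ it is parabolic, with $w$ as time. For $\tau>0$ its drift contains $-2\tau({\rm tr}\Lambda\,\partial_w+M\partial_\tau)$, so the drift and its commutator with $\partial/\partial\Lambda_{11}$ supply the two missing directions. By H\"ormander's theorem \cite{Hor67} the solution is smooth.

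Uniqueness follows from the maximum principle. By (i), a list with $|\theta_j|\le2\pi$ can be replaced by $M$ phases in the cube $[0,2\pi]^M$ and a spectator $-2\pi m$ with $0\le m\le M$. On a face $\theta_j=0$ the number $M$ drops by one, and on a face $\theta_j=2\pi$ both $M$ and $m$ do. Let $f$ be the difference of two solutions. At an interior maximum, $L_1$ applied to a smooth symmetric function is nonpositive. This includes points with $\theta_1=\theta_l$, where the singular term becomes $2\sin^2(\theta_1/2)(\partial_1-\partial_l)^2$. So $f+tV$ has no interior maximum if $t>0$ and $V$ is symmetric with $L_1V>0$. We use this three times, each time letting $t\to0$ and treating $-f$ in the same way.

First let $w=\tau=0$, with any integer $m$. For $M=0$ we have $f=0$ by (ii), and by induction $f$ vanishes on all faces. The choice $V=(\sum\theta_j)^2$, with $L_1V=16\sin^2(\theta_1/2)$, gives $f=0$.

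Next let $\tau=0$, $m\ge0$, and $-w_1\le w\le-w_0<0$. Again $f=0$ for $M=0$, and by induction on the faces $\theta_j=0$. We take
\begin{equation}
V=\sum_j\ln(2\pi-\theta_j)-(M+2)\ln|w| .
\end{equation}
Since $\sin(\theta/2)\le\pi-\theta/2$, the first term of $L_1V$ is at least $-2$, and each of the $M-1$ terms in the sum is at least $-1$. The remainder is at least $M+2$, so $L_1V\ge1$. The maximum cannot lie on a face $\theta_j=2\pi$, where $V=-\infty$. Nor can it lie inside the cube at $w=-w_1$, where $-w\partial_w(f+tV)$ would be nonpositive. It lies on a face $\theta_j=0$ or at $w=-w_0$. For $w_0\to0$ the first step gives $f=0$. Reversing all signs, which replaces $m$ by $M-m$, covers $w>0$.

Finally let $|w|\le w_1$ and $0<T_0\le\tau\le T_1$. For $V=\sum_j\ln\sin(\theta_j/2)-C\ln\tau$ one finds
\begin{equation}
L_1V=-(M+1)+\tau\kappa_1^2+\tfrac12w\kappa_1+2C\ge2C-M-1-\frac{w_1^2}{16T_0},
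\end{equation}
which is positive for large $C$. As before, the maximum lies at $\tau=T_0$ or at $|w|=w_1$. The second step and (iii) give $f=0$ for $T_0\to0$ and $w_1\to\infty$. This completes the proof of the main result.

We now derive Eq.~(\ref{corr}), keeping $\tau=\tau_1$ in a compact subset of $(0,\infty)$. With $s=\sin^2(\theta/2)$, $\gamma=\gamma^++\gamma^-$, $\hat\alpha=4\alpha(1+2\alpha)$, and $\hat\beta=4\beta(1-\beta)$, a pair $\pm\theta$ contributes to Eq.~(\ref{levy}) the factor
\begin{equation}
|\chi(\theta)|^2=e^{-4\gamma s}\prod(1-\hat\beta s)(1+2\hat\alpha s)^{-1/2},\qquad
4\lambda=4\gamma+\sum(\hat\alpha+\hat\beta).
\end{equation}
Hence $|\chi|^2\le(1+8\lambda s)^{-1/2}$ always, and for $\lambda s\le1/16$
\begin{equation}\label{ell}
\ln|\chi|^2=-4\lambda s+2\ell s^2+O(\lambda^3s^3),\qquad
2\ell=\sum(\hat\alpha^2-\hat\beta^2/2),\qquad|\ell|\le8\lambda^2 .
\end{equation}
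For $\lambda\le\varepsilon^{-1/2}$ the product over all pairs is therefore $e^{-2\lambda\tau}[1+\ell\tau_2+O(\varepsilon^2\lambda^3+\varepsilon^2\lambda^4)]$. For larger $\lambda$ it is at most $(1+8\sqrt\varepsilon)^{-\tau/4\varepsilon}$, by concavity of the logarithm. In both cases it differs from $e^{-2\lambda\tau}(1+\ell\tau_2)$ by $O(\varepsilon^2)\min(1,\lambda)$. Writing $\bar A(w,\tau)$ for the solution with $M=0$, we get, uniformly in $w$,
\begin{equation}\label{A1def}
A(\theta;w,0)=\bar A+\tau_2A_1+O(\varepsilon^2),\qquad
A_1=-\int d\nu\;\ell\,e^{-2\lambda\tau}\cos\mu w .
\end{equation}

The unknown $A_1$ is fixed by Eq.~(\ref{main}) for a single test phase. The function $B(\theta,w,\tau)=A(\theta;w-\theta,\tau)$ obeys
\begin{equation}\label{Beq}
\left[8\sin^2\frac\theta2\,(\partial_\theta+\partial_w)^2
+\Big(w-\theta+2\tau\cot\frac\theta2\Big)\partial_\theta-2\tau\partial_\tau\right]B=0 .
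\end{equation}
In Eq.~(\ref{levy}) it involves the centered characteristic function $e^{-i\mu\theta}\chi(\theta)$, whose moments of order $n\ge2$ are $O(\lambda+\lambda^n)$. Thus $B$ is smooth in $\theta$ and $\tau$ also at $\theta=0$, and $B=\bar A+B_2\theta^2+B_3\theta^3+B_4\theta^4+\dots$. By Eq.~(\ref{ell}) the fourth cumulant of $\chi$ is $\lambda+3\ell/2$. Denoting derivatives by subscripts, it follows that
\begin{equation}\label{B24}
B_2=\frac{\bar A_\tau}{4},\qquad
B_4=\frac{A_1}{16}-\frac{\bar A_\tau}{48}+\frac{\bar A_{\tau\tau}}{32}.
\end{equation}
The orders $\theta$ and $\theta^2$ of Eq.~(\ref{Beq}), read as distributions in $w$, are
\begin{equation}
wB_2+6\tau B_3=0,\qquad
2\bar A_{ww}+\left(2-\tfrac23\tau-2\tau\partial_\tau\right)B_2+3wB_3+16\tau B_4=0 .
\end{equation}
Inserting Eq.~(\ref{B24}) we obtain
\begin{equation}\label{A1}
A_1=\frac{1}{2\tau}\left[\Big(\tau-1+\frac{w^2}{4\tau}\Big)\bar A_\tau-4\bar A_{ww}\right].
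\end{equation}

By Eq.~(\ref{convex}), $A-|w|$, $\bar A-|w|$, and the tails of $\bar A_{ww}$ decay exponentially in $|w|$. So does $\bar A_\tau$, by interpolation, since $\bar A_{\tau\tau}$ is bounded. We may thus cut off the integrals (\ref{mom}) at $|w|$ of the order of $|\ln\varepsilon|$. With $\int\bar A_{ww}\,dw=2$, Eqs.~(\ref{A1def}) and (\ref{A1}) then give Eq.~(\ref{corr}). As a check, the bracket in Eq.~(\ref{corr}) vanishes for $\tau\to0$, where $\bar m_2=8\tau$ and $\bar m_4=3\bar m_2^2$.

For a disk, $S(0)={\rm diag}(e^{2i\eta_m})$ in the partial wave basis, and $S(r)=e^{rP}S(0)e^{-rP}$, where $(e^{rP})_{mm'}=J_{m-m'}(kr)$ and $\|P\|=k$. The singular values of $S(r)-S(0)$ are $2|\sin(\theta_j/2)|$. This gives Eq.~(\ref{tau1}) and $\varepsilon\le(kr)^2$. It also shows that, up to a relative error $O(kr)$, the sums $\tau_1$ and $\tau_2$ may be calculated from $r[P,S(0)]$. This matrix is tridiagonal, with vanishing diagonal and off-diagonal moduli $kr\rho_m$, where $\rho_m=|\sin(\eta_{m+1}-\eta_m)|$. Hence
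\begin{equation}
\tau_1\simeq\frac{(kr)^2}{2}\sum_m\rho_m^2,\qquad
\tau_2\simeq\frac{(kr)^4}{8}\sum_m\left(\rho_m^4+2\rho_m^2\rho_{m+1}^2\right).
\end{equation}
For a hard disk the Wronskian of the Bessel functions yields $\rho_m=4/(\pi\delta|H_mH_{m+1}|)$, with Hankel functions of argument $\delta/2$. By Debye's asymptotics, $\rho_m^2\to1-(2m/\delta)^2$ for $|2m/\delta|<1$, and $\rho_m$ is exponentially small for $|2m/\delta|>1$. Thus $\tau_1\simeq\delta(kr)^2/3$ and $\tau_2\simeq\delta(kr)^4/5\simeq9\tau_1^2/(5\delta)$, as stated.

It remains to treat the point scatterer. For $M=2$, $\tau=0$, and $w=-u$, the function $G=\langle\max(y-u,0)\rangle=\frac12(A+\theta_1+\theta_2-u)$ solves Eq.~(\ref{main}). In the variables $\kappa_j$ this means that $\frac u2p_j\partial_{\kappa_j}-u\partial_u$ is added to the operator in Eq.~(\ref{kappa}). For $\theta_2<0<\theta_1$ we put $\kappa_{1,2}=z\pm\kappa$ and $p=1+\kappa^2=1/s$, and expand $G=g+zg_1+\frac12z^2g_2+\dots$. The difference of the two equations at orders $z^0$ and $z^1$, and their sum at order $z^0$, give
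\begin{align}
(pg_1)'&=-\frac u4\,pg',\label{ga}\\
pg_2'+3\kappa g_2+\kappa g''+2g'&=\frac{u^2}{16}\,pg',\label{gb}\\
p(g_2+g'')+\Big(4\kappa+\frac p\kappa\Big)g'+\frac u2\,pg_1&=2u\partial_ug,\label{gc}
\end{align}
where the prime denotes $\partial_\kappa=-(2\kappa/p){\cal D}$. Higher coefficients do not appear, so these equations are closed.

The Cauchy--Schwarz inequality bounds $pg_1=-2(\partial_1+\partial_2)G$ by a constant times ${\rm Prob}(y>u)^{1/2}$, which vanishes exponentially for $s\to0$ if $u>0$. Equation (\ref{ga}) therefore integrates to $pg_1=-\frac u4\int_0^s\partial_{s'}g\,ds'/s'$. Equations (\ref{gc}) and (\ref{gb}) read
\begin{align}
pg_2&=\left[8{\cal D}-4{\cal D}^2+4s{\cal D}({\cal D}-1)+2u\partial_u\right]g-\frac u2\,pg_1,\\
(2{\cal D}-1)\,pg_2&=\left[4{\cal D}^2-2{\cal D}-4s{\cal D}({\cal D}+1)\right]g+\frac{u^2}{8}\,\partial_sg .
\end{align}
Eliminating $g_2$ and $g_1$ we arrive at Eq.~(\ref{point}).

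At $u=0$ we have $g=m_1/2$. With ${\cal D}m_1=\sqrt s\,f(s)$, Eq.~(\ref{point}) becomes the hypergeometric equation ${\cal D}({\cal D}-1)f=s({\cal D}+\frac12)^2f$. By (i), $m_1$ is a smooth even function of $\kappa$, so $f$ is bounded at $s=1$. This selects $f\propto{}_2F_1(\frac12,\frac12;2;1-s)$. Since $m_1$ does not depend on $N$, the constant may be taken from $N=2$. There $y\simeq2\theta\cos2\varphi$ for small $\theta$, with a uniform angle $\varphi$, and $m_1\simeq8\sqrt s/\pi$. This proves Eq.~(\ref{closed}). Expanding it, we find
\begin{equation}\label{m1exp}
m_1=\frac{8\sqrt s}{\pi}\left[1+\frac{s}{12}\Big(\ln\frac{s}{16}+\frac73\Big)+\dots\right].
\end{equation}

For the other moments we multiply Eq.~(\ref{point}) by $u^{q-2}$ and integrate over $u$. As the distribution of $y$ is even, this gives for ${\rm Re}\,q>1$ the exact recursion
\begin{equation}\label{rec}
\left\{(2{\cal D}-1)\left[{\cal D}(2{\cal D}-3)+q-1\right]-4s{\cal D}^3\right\}m_q
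=\frac{q(q-1)}{16(q+1)(q+2)}\,{\cal I}m_{q+2}.
\end{equation}
At this point we make the ansatz announced above. We assume an expansion
\begin{equation}
m_q=\frac{(64s)^{q/2}}{\pi}\,\Gamma^2\Big(\frac{q+1}{2}\Big)\left[1+q^2s\,(a_q\ln s+b_q)+\dots\right]
\end{equation}
which may be differentiated term by term. We also assume that its terms, like $m_q$ itself, are analytic in $q$ and bounded along vertical lines. The prefactor is the moment of the $K_0$ law and satisfies Eq.~(\ref{rec}) in leading order. The next order gives $a_{q+2}=a_q$ and
\begin{equation}\label{brec}
b_q-b_{q+2}=\frac{q}{(q^2-1)(q+4)}
-2a_q\left[\frac{3}{5(q-1)}-\frac1q+\frac{1}{q+1}+\frac{1}{q+2}+\frac{2}{5(q+4)}\right].
\end{equation}

A nonconstant analytic function of period 2 grows at least like $e^{\pi|{\rm Im}\,q|}$, faster than the gamma functions decay, and is excluded. Hence $a_q$ is constant, and Eq.~(\ref{m1exp}) gives $a_q=1/12$. This is just the value for which the pole of Eq.~(\ref{brec}) at $q=1$ cancels, an independent test of the ansatz. The solution is then $b_q=\frac16[\psi(q/2+2)+1/q]+{\rm const}$, with the digamma function $\psi$. Equation (\ref{m1exp}) fixes $b_1=\frac{7}{36}-\frac13\ln2$, whence $b_2=-\frac1{12}$. This is the expansion of $m_2$ quoted above, and Eq.~(\ref{cm}) leads to Eq.~(\ref{cnew}).

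We have seen that, within random matrix theory, local and global level dynamics are two limits of a single linear problem. Equation (\ref{main}) determines the shift distribution and the velocity autocorrelation function of an individual level for a scatterer of any size and strength. At the global end it gives the $1/\delta$ correction (\ref{corr}) to the Simons--Altshuler behavior. At the local end it gives the exact law (\ref{closed}) and, subject to the stated ansatz, the correction (\ref{cnew}) to the correlator of Ref.~\cite{Bar99}. We have not found an elementary expression for $c(r)$ at arbitrary coupling, and no comparison with measured data has been made. Equation (\ref{closed}) is the natural first test, since it contains no free parameter and requires no differentiation of the measured levels.

\begin{thebibliography}{99}
\bibitem{Dys62} F.J. Dyson, J. Math. Phys. {\bf 3}, 1191 (1962).
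\bibitem{Sim93} B.D. Simons and B.L. Altshuler, Phys. Rev. B {\bf 48}, 5422 (1993).
\bibitem{Yan92} X. Yang and J. Burgd\"orfer, Phys. Rev. A {\bf 46}, 2295 (1992).
\bibitem{Bar99} M. Barth, U. Kuhl, and H.-J. St\"ockmann, Phys. Rev. Lett. {\bf 82}, 2026 (1999).
\bibitem{Ber77} M.V. Berry, J. Phys. A {\bf 10}, 2083 (1977).
\bibitem{Ale98} I.L. Aleiner and K.A. Matveev, Phys. Rev. Lett. {\bf 80}, 814 (1998).
\bibitem{Smo02} I.E. Smolyarenko, F.M. Marchetti, and B.D. Simons, Phys. Rev. Lett. {\bf 88}, 256808 (2002); arXiv:cond-mat/0201543.
\bibitem{Mar03} F.M. Marchetti, I.E. Smolyarenko, and B.D. Simons, Phys. Rev. E {\bf 68}, 036217 (2003); arXiv:cond-mat/0304691.
\bibitem{Smo03} I.E. Smolyarenko and B.D. Simons, Phys. Rev. E {\bf 67}, 025202 (2003), arXiv:cond-mat/0207456; J. Phys. A {\bf 36}, 3551 (2003), arXiv:cond-mat/0303475.
\bibitem{Bru96} H. Bruus, C.H. Lewenkopf, and E.R. Mucciolo, Phys. Rev. B {\bf 53}, 9968 (1996).
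\bibitem{Dor92} E. Doron and U. Smilansky, Nonlinearity {\bf 5}, 1055 (1992).
\bibitem{Mui70} R.J. Muirhead, Ann. Math. Statist. {\bf 41}, 991 (1970).
\bibitem{Kil09} R. Killip and M. Stoiciu, Duke Math. J. {\bf 146}, 361 (2009).
\bibitem{Val09} B. Valk\'o and B. Vir\'ag, Invent. Math. {\bf 177}, 463 (2009).
\bibitem{Blo13} A. Bloemendal and B. Vir\'ag, Probab. Theory Relat. Fields {\bf 156}, 795 (2013); Ann. Probab. {\bf 44}, 2726 (2016).
\bibitem{Hua63} L.K. Hua, {\it Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains} (American Mathematical Society, Providence, 1963).
\bibitem{Bro95} P.W. Brouwer, Phys. Rev. B {\bf 51}, 16878 (1995).
\bibitem{Ols03} G. Olshanski, J. Funct. Anal. {\bf 205}, 464 (2003).
\bibitem{Oko98} A. Okounkov and G. Olshanski, Int. Math. Res. Not. {\bf 1998}, 641 (1998); arXiv:q-alg/9709011.
\bibitem{Ols90} G. Olshanski, in {\it Representation of Lie Groups and Related Topics}, edited by A.M. Vershik and D.P. Zhelobenko (Gordon and Breach, New York, 1990), p. 269.
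\bibitem{Hor67} L. H\"ormander, Acta Math. {\bf 119}, 147 (1967).
\end{thebibliography}
\end{document}
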